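\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Fr}{\mathrm{Fr}}

\newtheorem*{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Computation of Artin Symbols without Factoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Let $L/K$ be an abelian extension of number fields, and let $\fb$ be an
  ideal of $K$ prime to its discriminant.  We compute the Artin symbol of
  $\fb$ in expected polynomial time, without factoring $\fb$ and without
  any unproved hypothesis.  The degrees of the fields may vary, and the
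  $m$th power residue symbol is a special case.  The proof moves the symbol
  to $\Q$, where reciprocity turns it into a Dirichlet character of known
  modulus.
\end{abstract}

\section{Introduction}

We study the problem of evaluating the Artin map of an abelian extension
at an ideal whose prime factorization is unknown.  For quadratic
extensions of $\Q$, the usual algorithm for the Jacobi symbol solves it.
We give a randomized solution for all abelian extensions, with expected
running time polynomial in all of the data, the degrees included.

The problem is best stated for finite rings.  All rings are commutative.
Let $A$ be a finite abelian group.  A finite \'etale $R$-algebra $S$ with
an action of $A$ is {\em Galois with group $A$} if $A$ acts simply
transitively on $\mathrm{Hom}_R(S,\Omega)$ for every algebraically closed
field $\Omega$ over $R$.  If $\fm$ is a maximal ideal of $R$ of finite
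index $q$, then a unique $\Fr_{\fm} \in A$ induces the $q$th power map on
$S/\fm S$.  For an $R$-module $M$ of finite order, with composition
factors $R/\fm_1, \ldots, R/\fm_r$, we set
\[
  (S/R,M) = \Fr_{\fm_1} \cdots \Fr_{\fm_r} \in A.
\]
Taking $R = M = \cO_K/\fb$ and $S = \cO_L/\fb\cO_L$, we obtain the Artin
symbol of an ideal $\fb$ prime to the discriminant of an abelian extension
$L/K$.  If $K$ contains the $m$th roots of unity and $\fb$ is prime to
$m\alpha$, then $S = R[X]/(X^m-\alpha)$ gives the power residue symbol
$(\alpha/\fb)_m$.

A finite ring or module is specified by a decomposition of its additive
group into cyclic groups, together with structure constants.  The group
$A$ is specified by a list of automorphisms.  We say that something can be
computed in {\em expected polynomial time} if a randomized algorithm
always returns a correct answer and has, on every input, expected running
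time bounded by a polynomial in the length of the input.  We prove the
following.

\begin{main}
  Given a Galois extension $S/R$ of finite rings with abelian group $A$
  and a finite $R$-module $M$, one can compute $(S/R,M)$ in expected
  polynomial time.
\end{main}

Power residue symbols are treated in Section \ref{power}.  The general
case reduces to that of a cyclic group of order a power of a prime $\ell$.
We handle odd $\ell$ in Section \ref{odd}.  The case $\ell = 2$ needs a
further idea and occupies Section \ref{two}.

Lenstra \cite{lenstra} computed the quadratic residue symbol of an
arbitrary number field in deterministic polynomial time, and Squirrel
\cite{squirrel} extended this to each fixed $m$.  For varying $m$, de Boer
and Pagano \cite{bp} gave a randomized algorithm with a heuristic
analysis.  The closest result to ours is that of de Boer
\cite[Chapter 7]{deboer}, who obtained expected polynomial time for the
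power residue symbol under the Riemann hypothesis for the Hecke
$L$-functions of cyclotomic fields.  The hypothesis serves to sample
nearly prime ideals in a ray class (see also \cite{bpw}).  Theorem
\ref{powerthm} removes it.  Our only analytic input concerns rational
primes; in particular, we do not use the zero-free theorem for Hecke
$L$-functions in the recent preprint \cite{openai}.  For Artin symbols of
extensions of unbounded degree, we know of no earlier polynomial bound,
even a conditional one.

The method is as follows.  Like Lenstra and Squirrel, we work with finite
modules and take determinants.  However, we first adjoin a root of unity
$\zeta$ formally, even when the ring already contains one.  The
determinant then lies in $\Z[\zeta]/N\Z[\zeta]$ for a rational integer
$N$.  Once it is lifted to $\Z[\zeta]$, the symbol becomes the value at
$N$ of a Dirichlet character, and the norm residue symbol bounds the
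conductor of this character.  By a quantitative form of Linnik's theorem,
$N$ may then be replaced by a product of at most two known primes.

Randomness enters only in the search for primes in residue classes and,
when $\ell = 2$, for roots of unity modulo these primes.  We do not settle
whether there is a deterministic polynomial-time algorithm.

\section{Determinants and rational primes} \label{prelim}

Fix $m \ge 2$ and a primitive $m$th root of unity $\zeta$.  Set
$\Lambda = \Z[\zeta]$ and $\Delta = (\Z/m\Z)^{\times}$, and let $\delta_t$
be the automorphism of $\Lambda$ with $\delta_t\zeta = \zeta^t$ for
$t \in \Delta$.  For a ring or module $M$, we write
$M_{\Lambda} = M \otimes_{\Z} \Lambda$.  The group $\Delta$ acts on the
second factor, and endomorphisms of $M$ act on the first.  In particular,
this applies to the $q$th power map $F_q$ of a field whose characteristic
divides the prime power $q$.

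Running times are allowed to be polynomial in $m$.  This is harmless, as
$m$ will be at most the order of $A$.  Unless we say ``expected,'' our
algorithms are deterministic.  We use freely that Smith normal forms,
hence kernels, images, quotients and solutions of linear congruences, can
be computed in polynomial time.  So can determinants over finite rings
\cite{berkowitz}.

Our symbols are multiplicative in short exact sequences of modules, so the
first lemma lets us assume that $M$ is free over some $\Z/N\Z$.

\begin{lemma} \label{layers}
  Given a finite module $M$ over a finite ring $R$, one can compute in
  polynomial time a filtration of $M$ by submodules, each successive
  quotient of which is free over $\Z/N\Z$ for some $N \ge 2$ depending on
  the quotient.
\end{lemma}

\begin{proof}
  If $M \neq 0$, write it as a sum of cyclic groups of orders
  $d_1 \mid d_2 \mid \cdots$ with $d_1 \ge 2$.  Then $M/d_1M$ is free over
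  $\Z/d_1\Z$.  Repeat with $d_1M$.  There are at most $\log_2|M|$ steps.
\end{proof}

Let $M$ be a finite $R$-module which is free over $\Z/N\Z$.  For
$b \in R_{\Lambda}$, let $\det_M b \in (\Z/N\Z)_{\Lambda}$ denote the
determinant of multiplication by $b$ on $M_{\Lambda}$.  The map $\det_M$
is multiplicative.  Computing it in a basis of $M$, we see that it
commutes with $\Delta$.

\begin{lemma} \label{devissage}
  Let $p$ be a prime, and suppose that $p^a$ exactly divides $N$, with
  $a \ge 1$.  Let $k_1, \ldots, k_r$ be the composition factors of $M/pM$.
  \begin{enumerate}
    \item[a.] The composition factors of $M$ of characteristic $p$ are
    $k_1, \ldots, k_r$, each repeated $a$ times.
    \item[b.] The reduction of $\det_M b$ modulo $p$ is
    $\prod_i \det_{k_i} b$.
    \item[c.] If $k$ is a field of order $p^f$ and $b \in k_{\Lambda}$,
    then $\det_k b = \prod_{j=0}^{f-1} F_p^j(b)$.
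  \end{enumerate}
\end{lemma}

\begin{proof}
  For $0 \le j < a$, multiplication by $p^j$ is an isomorphism of
  $R$-modules from $M/pM$ to $p^jM/p^{j+1}M$, which gives part a.  In a
  basis adapted to a composition series of $M/pM$, the matrix of $b$ is
  block triangular, which gives part b.  For part c, extend scalars to $k$
  and use the isomorphism $k \otimes_{\F_p} k \cong k^f$ given by the
  powers of $F_p$.
\end{proof}

We now turn to primes.  The following form of Linnik's theorem is a
consequence of \cite[Corollary 1.4]{tz}.

\begin{theorem} \label{linnik}
  There is an absolute, effectively computable integer $C \ge 1$ with the
  following property.  For each $Q \ge 2$, there is at most one
  ``exceptional'' character $\chi_1$ modulo $Q$.  It is real and
  nonprincipal, and its $L$-function has a zero in $(0,1)$.  If
  $a \in (\Z/Q\Z)^{\times}$ and $x = Q^C$, then
  \[
    \sum_{\substack{p \le x \\ p \equiv a \bmod Q}} \log p
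    \ge \frac{x}{2\varphi(Q)},
  \]
  unless $\chi_1$ exists and $\chi_1(a) = 1$.
\end{theorem}

Indeed, the main term in \cite{tz} is $\lambda x/\varphi(Q)$, where
$\lambda = 1-\chi_1(a)x^{\beta_1-1}/\beta_1$ if there is an exceptional
zero $\beta_1$, and $\lambda = 1$ otherwise.  The relative error at
$x = Q^C$ tends to $0$ as $C \to \infty$, uniformly in $Q$.

Replacing a residue by a random prime in its class is a familiar device
(see \cite{aem}, for instance).  We allow two primes because of the
exceptional character.

\begin{lemma} \label{primes}
  Let $N \ge 2$, let $P \ge 1$ be a power of $2$ prime to $N$, and let
  $a \in (\Z/N\Z)^{\times}$.  In expected polynomial time, one can find
  one or two primes, each at most $(NP)^C$ and congruent to $1$ modulo
  $P$, whose product is congruent to $a$ modulo $N$.
\end{lemma}

\begin{proof}
  Set $Q = NP$, and identify $(\Z/N\Z)^{\times}$ with the group $H$ of
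  invertible classes modulo $Q$ which are $1$ modulo $P$.  Call a class
  good if a proportion at least $1/(2C\log Q)$ of its members in
  $[1,Q^C]$ are prime.  By Theorem \ref{linnik}, a class $c \in H$ is good
  unless $\chi_1$ exists and $\chi_1(c) = 1$.

  A real character which is trivial on $H$ has conductor dividing $8$.
  The three nonprincipal characters modulo $8$ have positive $L$-functions
  on $(0,1)$, as one sees by summing their series in blocks of eight
  terms.  Hence $\chi_1$, if it exists, is nontrivial on $H$.  Therefore,
  either $a$ is good, or both $c$ and $a/c$ are good for at least half of
  all $c \in H$.

  We repeat the following round until it succeeds, choosing integers
  uniformly from the members of their classes in $[1,Q^C]$ and testing
  primality by \cite{aks}.  First, test a random member of the class $a$.
  Next, choose $c \in \Z/N\Z$ at random, and if it is a unit, test random
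  members of the classes $c$ and $a/c$.  Since
  $\varphi(N)/N \ge 1/(1+\log_2 N)$, the expected number of rounds is
  $O((\log Q)^3)$.
\end{proof}

\section{The power residue symbol} \label{power}

Let $B$ be a $\Lambda$-algebra in which $m$ is invertible, let
$b \in B^{\times}$, and let $M$ be a finite $B$-module.  For each
composition factor $k$ of $M$, a unique power of $\zeta$ has the same
image in $k$ as $b^{(|k|-1)/m}$.  We denote the product of these powers by
$(b/M)_m$.  For $B = M = \cO_K/\fb$, this is the classical symbol.

Now let $R$ be any ring in which $m$ is invertible, and view $R_{\Lambda}$
as a $\Lambda$-algebra through its second factor.  For
$b \in R_{\Lambda}^{\times}$ and a finite $R$-module $M$, define
$[b,M] \in \Z/m\Z$ by
\[
  (b/M_{\Lambda})_m = \zeta^{[b,M]}.
\]
This is a homomorphism in $b$ and is additive in short exact sequences.
Every power residue symbol has this form.

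\begin{lemma} \label{untwist}
  Let $R$ be a finite $\Lambda$-algebra in which $m$ is invertible, and
  let $a \in R^{\times}$.  In polynomial time, one can compute
  $b \in R_{\Lambda}^{\times}$ with $(a/M)_m = \zeta^{[b,M]}$ for all
  finite $R$-modules $M$.
\end{lemma}

\begin{proof}
  Let $\xi$ be the image of $\zeta$ in $R$, and factor the cyclotomic
  polynomial as $\Phi_m = (X-\xi)G$ in $R[X]$.  Then
  $G(\xi) = \Phi_m'(\xi)$ divides $m$, so it is a unit.  Hence
  \[
    R_{\Lambda} = R[X]/(\Phi_m) \cong R \times R[X]/(G).
  \]
  Let $b = 1+(a-1)G(X)/G(\xi)$, which corresponds to $(a,1)$.  The first
  factor of $M_{\Lambda}$ is $M$, on which $\zeta$ acts as $\xi$ and $b$
  acts as $a$.  On the second factor, $b$ acts trivially.
\end{proof}

\begin{lemma} \label{detpower}
  If $M$ is nonzero and free over $\Z/N\Z$, then
  $[b,M] = [\det_M b,\Z/N\Z]$.
\end{lemma}

\begin{proof}
  By parts a and b of Lemma \ref{devissage}, we may assume that
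  $R = M = k$ is a field and $N = p$ is its characteristic.  Then
  $(\F_p)_{\Lambda}$ is a product of fields $k'$, and $k_{\Lambda}$ is a
  product of fields $k''$, each lying over one $k'$.  The component of
  $\det_k b$ in $k'$ is the product of the norms of $b$ from the fields
  $k''$ over $k'$.  The result follows from the identity
  \[
    b^{(|k''|-1)/m} = \mathrm{N}_{k''/k'}(b)^{(|k'|-1)/m}
  \]
  in $k''$.
\end{proof}

We next bound the conductor of the symbol as a function of $N$.

\begin{proposition} \label{period}
  Let $\beta \in \Lambda$ be nonzero, and set
  $Q = m^3|\mathrm{N}_{\Q(\zeta)/\Q}\beta|$.  For positive integers $n$
  prime to $Q$, the value $[\beta,\Z/n\Z]$ depends only on $n$ modulo $Q$.
  It defines a homomorphism $(\Z/Q\Z)^{\times} \to \Z/m\Z$.
\end{proposition}

\begin{proof}
  By additivity in exact sequences, only the first statement needs proof.
  Let $n \equiv n' \bmod Q$, and set $y = n/n'$.  Let $p$ be a prime
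  dividing $Q$, and let $p^e$ exactly divide $m$.  Then
  $y \in 1+p\Z_p$ if $e = 0$, and $y \in 1+p^{e+2}\Z_p$ if $e \ge 1$.  In
  either case, $y$ is an $m$th power in $\Q_p$.  It is also positive.
  Hence the norm residue symbol $(y,\beta)_v$ of order $m$ is trivial at
  every place $v$ of $\Q(\zeta)$ which is infinite or divides $Q$.

  At any other place, $\beta$ and $m$ are units.  With a suitable
  normalization, $(y,\beta)_v$ is then the $v(y)$th power of the power
  residue symbol of $\beta$ at $v$.  The product formula
  \cite[V.3, VI.8]{neukirch} therefore reads
  $[\beta,\Z/n\Z] - [\beta,\Z/n'\Z] = 0$.
\end{proof}

\begin{lemma} \label{atprime}
  Given $\beta$ and a prime $p$ not dividing $Q$, one can compute
  $[\beta,\F_p]$ in polynomial time.
\end{lemma}

\begin{proof}
  Let $f$ be the order of $p$ modulo $m$, so that $\Lambda/p\Lambda$ is a
  product of fields of order $p^f$.  The kernel of multiplication by
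  $\beta^{(p^f-1)/m}-\zeta^j$ on this ring has dimension $fn_j$, where
  $n_j$ is the number of factors at which the symbol is $\zeta^j$.  We
  have $[\beta,\F_p] = \sum_{j=0}^{m-1} jn_j$.
\end{proof}

We can now compute the power residue symbol.

\begin{theorem} \label{powerthm}
  Let $R$ be a finite ring in which $m$ is invertible, and let $M$ be a
  finite $R$-module.  Given $b \in R_{\Lambda}^{\times}$, one can compute
  $[b,M]$ in expected polynomial time.  The same holds for $(a/M)_m$ if
  $R$ is a $\Lambda$-algebra and $a \in R^{\times}$.
\end{theorem}

\begin{proof}
  By Lemma \ref{untwist}, it suffices to prove the first statement.  By
  Lemmas \ref{layers} and \ref{detpower}, we may assume that
  $R = M = \Z/N\Z$ with $N \ge 2$.  Lift $b$ to $\beta \in \Lambda$ with
  coefficients in $[0,N)$ in the power basis.  The integer $Q$ of
  Proposition \ref{period} is at most $m^3(mN)^m$.  It is prime to $N$,
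  since $m$ and $b$ are units.

  Apply Lemma \ref{primes} to the class of $N$ modulo $Q$, with $P = 1$.
  By Proposition \ref{period}, the value $[b,\Z/N\Z]$ is the sum of the
  values $[\beta,\F_p]$ at the primes obtained.  These are given by Lemma
  \ref{atprime}.
\end{proof}

\section{Artin symbols for $\ell \neq 2$} \label{odd}

We begin with reductions which apply to every prime.  For a subgroup $A'$
of $A$, the image of $(S/R,M)$ in $A/A'$ is $(S^{A'}/R,M)$.  Decomposing
$A$ into cyclic groups, we may therefore assume that it is generated by an
element $\sigma$ whose order $m$ is a power of a prime $\ell$.

The ring $R$ is the product of a ring $R'$ of $\ell$-power order and a
ring in which $m$ is invertible, and $S$ and $M$ split accordingly.  The
maximal ideals of $R'$ are those of the $\F_{\ell}$-algebra $R'/\ell R'$.
They can be found in time polynomial in $\ell$ and the dimension
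\cite{fr}, and $\ell \le m$.  For each such ideal $\fm$, we find
$\Fr_{\fm}$ by trying all elements of $A$, and its multiplicity from the
orders of the modules $M/\fm^jM$.  So we assume from now on that $m$ is
invertible in $R$.

We shall need generators for the eigenspaces of $\sigma$.  Lenstra and
Silverberg \cite[Theorem 1.1]{ls-cyclic} give a polynomial-time algorithm
which decides whether a finite module over a finite ring is cyclic and, if
it is, finds a generator.

\begin{lemma} \label{resolvents}
  In polynomial time, one can compute units $x_i \in S_{\Lambda}$ for
  $i \in \Z/m\Z$ such that $x_0 = 1$, $\sigma x_i = \zeta^ix_i$ and
  $\delta_tx_i = x_{ti}$ for all $t \in \Delta$.
\end{lemma}

\begin{proof}
  Let $d$ be a divisor of $m$ with $1 \le d < m$, and let $I$ be the
  kernel of $\sigma-\zeta^d$ on $S \otimes \Z[\zeta^d]$.  This is the
  image of the idempotent $m^{-1}\sum_j \zeta^{-dj}\sigma^j$.  It is
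  therefore projective over $R \otimes \Z[\zeta^d]$, and its formation
  commutes with base change.  Over an algebraically closed field, $S$
  becomes the algebra of functions on $A$, and $I$ becomes the line
  spanned by a character.  Hence $I$ has rank one.  As the base ring is
  finite, $I$ is free.  Any generator $x_d$ is a unit, since it is one in
  every geometric fiber.

  Compute such a generator, and set $x_{td} = \delta_tx_d$ for
  $t \in \Delta$.  This is well defined, because $\delta_t$ fixes
  $\Z[\zeta^d]$ if $td \equiv d \bmod m$.  As $d$ varies, we obtain all
  $x_i$ with $i \neq 0$.
\end{proof}

For the rest of this section, let $\ell$ be odd.  Choose a primitive root
$g$ modulo $\ell^2$ with $0 < g < \ell^2$.  Set $n = \varphi(m)$ and
$u = (g^n-1)/m$.  Since $g$ is a primitive root modulo every power of
$\ell$, the integer $u$ is prime to $\ell$.  The unit
\[
  c = x_1^g/x_g
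\]
is fixed by $\sigma$, so it lies in $R_{\Lambda}^{\times}$.  Such
quotients of resolvents are classical in the construction of cyclic
extensions (see \cite{saltman}).  The following formula shows that $c$
determines the Artin symbol.

\begin{proposition} \label{formula}
  If $(S/R,M) = \sigma^s$, then $[c,M] = gus$ in $\Z/m\Z$.
\end{proposition}

\begin{proof}
  Both sides are additive in $M$, so we may assume that $R = M = k$ is a
  field of order $q$.  Choose a $k$-homomorphism
  $\lambda \colon S \to \bar{k}$ and an element
  $\omega \in \bar{k}^{\times}$ of order $m^2$.  For $j \in \Z/n\Z$, let
  $\lambda_j$ be the extension of $\lambda$ to $S_{\Lambda}$ which sends
  $\zeta$ to $\zeta_j = \omega^{mg^j}$.  Write $q \equiv g^a \bmod m$.
  Checking on $S$ and on $\zeta$, we find that
  \[
    \lambda_j(\delta_gz) = \lambda_{j+1}(z), \qquad
    \lambda_{j-a}(z)^q = \lambda_j(\sigma^sz)
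  \]
  for $z \in S_{\Lambda}$.

  For each $j \in \Z/n\Z$, choose an $m$th root $w_j$ of $\lambda_j(x_1)$.
  By the second identity, the $m$th power of $w_{j-a}^q/w_j$ is
  $\zeta_j^s$.  Hence
  \[
    w_{j-a}^q = \omega^{e_j}w_j
  \]
  for some $e_j \in \Z/m^2\Z$ with $e_j \equiv sg^j \bmod m$.  We may
  therefore define $\nu_j \in \Z/m\Z$ by
  \begin{equation} \label{nu}
    mg^j\nu_j \equiv ge_j-e_{j+1} \bmod m^2.
  \end{equation}
  By the first identity, $d_j = w_j^g/w_{j+1}$ is an $m$th root of
  $\lambda_j(c)$.  It satisfies
  \begin{equation} \label{step}
    d_{j-a}^q = \zeta_j^{\nu_j}d_j.
  \end{equation}

  Let $f$ be the order of $a$ in $\Z/n\Z$.  The residue fields of
  $k_{\Lambda}$ have order $q^f$, and they correspond through the
  $\lambda_j$ to the cosets of the subgroup generated by $a$.  Applying
  \eqref{step} $f$ times and using $\zeta_j^q = \zeta_{j+a}$, we obtain
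  \[
    \lambda_j(c)^{(q^f-1)/m} = d_j^{q^f-1}
    = \zeta_j^{\nu_{j+a}+\nu_{j+2a}+\cdots+\nu_{j+fa}}.
  \]
  Summing over the cosets gives $[c,k] = \sum_{j=0}^{n-1}\nu_j$.  By
  \eqref{nu} and $e_n = e_0$, we have
  \[
    m\sum_{j=0}^{n-1}\nu_j
    \equiv \sum_{j=0}^{n-1}\left(g^{1-j}e_j-g^{-j}e_{j+1}\right)
    \equiv g^{1-n}(g^n-1)e_0 \bmod m^2.
  \]
  Dividing by $m$, we conclude that $[c,k] = g^{1-n}ue_0 = gus$ in
  $\Z/m\Z$.
\end{proof}

\begin{theorem} \label{oddthm}
  If $A$ is cyclic of odd prime power order, then $(S/R,M)$ can be
  computed in expected polynomial time.
\end{theorem}

\begin{proof}
  Compute $c$ by Lemma \ref{resolvents} and $[c,M]$ by Theorem
  \ref{powerthm}.  As $gu$ is a unit modulo $m$, Proposition \ref{formula}
  determines $s$.
\end{proof}

\section{Artin symbols for $\ell = 2$} \label{two}

In this section, $m$ is a power of $2$, and we set $h = m/2$.  For
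$m \ge 8$, the group $\Delta$ is not cyclic, and the argument of Section
\ref{odd} does not apply.  We shall instead descend the extension itself
to $\Z/N\Z$.  We then twist it by cyclic extensions of $\Q$ until its
quadratic subextension splits, which halves the degree.

We describe extensions by factor sets, in the manner of Hasse
\cite{hasse}.  Let $R$ be any ring in which $2$ is invertible.  A {\em
factor set} over $R$ is a family $J$ of elements
$J_{i,j} \in R_{\Lambda}^{\times}$, for $i,j \in \Z/m\Z$, such that
\begin{equation} \label{factorset}
  \begin{gathered}
    J_{0,j} = 1, \qquad J_{i,j} = J_{j,i}, \qquad
    \delta_tJ_{i,j} = J_{ti,tj}, \\
    J_{i,j}J_{i+j,r} = J_{i,j+r}J_{j,r}
  \end{gathered}
\end{equation}
for all $i,j,r \in \Z/m\Z$ and $t \in \Delta$.  The factor sets form a
group under termwise multiplication.

Given $J$, let $W$ be the $R_{\Lambda}$-algebra with basis $x_i$ and
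multiplication $x_ix_j = J_{i,j}x_{i+j}$.  It is obtained by adjoining the
$m$th root $x_1$ of a unit, so it is Galois, with group generated by
$\sigma \colon x_i \mapsto \zeta^ix_i$.  The rule $\delta_tx_i = x_{ti}$
defines a semilinear action of $\Delta$ on $W$ which commutes with
$\sigma$.  Set $S(J) = W^{\Delta}$.  Since $R_{\Lambda}/R$ is Galois with
group $\Delta$, Galois descent shows that $S(J)_{\Lambda} = W$, that
$S(J)/R$ is Galois with group $\langle\sigma\rangle$, and that $S(J)$
commutes with base change.  Define $[J,M] \in \Z/m\Z$ by
\[
  (S(J)/R,M) = \sigma^{[J,M]}.
\]
Conversely, given $S$, the units $x_i$ of Lemma \ref{resolvents} generate
the eigenspaces of $\sigma$, so they form a basis of $S_{\Lambda}$ over
$R_{\Lambda}$.  Thus $S \cong S(J)$ for $J_{i,j} = x_ix_j/x_{i+j}$.  For
finite $R$, we can pass from $S$ to $J$ and back in polynomial time.

\begin{lemma} \label{detfactor}
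  Let $J$ and $J'$ be factor sets over $R$, and let $M$ be a finite
  $R$-module.
  \begin{enumerate}
    \item[a.] We have $[JJ',M] = [J,M]+[J',M]$.
    \item[b.] If $M$ is nonzero and free over $\Z/N\Z$, then the elements
    $\det_M J_{i,j}$ form a factor set $\det_M J$ over $\Z/N\Z$, and
    $[J,M] = [\det_M J,\Z/N\Z]$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Suppose first that $R = M = k$ is a field of order $q = p^f$.  By a
  splitting of $J$, we mean a family of units $z_i \in \bar{k}_{\Lambda}$
  with $z_iz_j = J_{i,j}z_{i+j}$ and $\delta_tz_i = z_{ti}$.  Splittings
  correspond to $\Delta$-equivariant $k_{\Lambda}$-algebra homomorphisms
  $W \to \bar{k}_{\Lambda}$, hence to $k$-algebra homomorphisms
  $S(J) \to \bar{k}$.  So they exist, and by the definition of the
  Frobenius element each of them satisfies
  \begin{equation} \label{split}
    F_q(z_i)/z_i = \zeta^{i[J,k]}.
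  \end{equation}
  The product of splittings of $J$ and $J'$ is a splitting of $JJ'$.  This
  proves part a for $k$, and it follows for all $M$ by additivity.

  The family $\det_M J$ satisfies \eqref{factorset} because $\det_M$ is
  multiplicative and commutes with $\Delta$.  By part a and Lemma
  \ref{devissage}, the formula of part b also reduces to the case
  $R = M = k$ and $N = p$.  By Lemma \ref{devissage}c, the elements
  $z_i' = \prod_{j=0}^{f-1}F_p^j(z_i)$ form a splitting of $\det_k J$.
  Since $F_p(z_i')/z_i' = F_q(z_i)/z_i$, the formula follows from
  \eqref{split}.
\end{proof}

We obtain factor sets in characteristic $0$ from Jacobi sums.  Their
defining sums are too long to evaluate, so we recover them from their
factorizations and absolute values, an idea found in \cite{bk}.  The tool
is the following case of a theorem of Lenstra and Silverberg
\cite[Theorem 1.3]{ls-cm}, which builds on work of Gentry and Szydlo
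\cite{gs}.

\begin{theorem} \label{generator}
  Given an ideal $I$ of $\Lambda$ and a positive integer $w$ with
  $I\bar{I} = w\Lambda$, one can decide in polynomial time whether $I$ has
  a generator $v$ with $v\bar{v} = w$ and, if so, compute one.
\end{theorem}

\begin{proposition} \label{jacobi}
  Given a prime $q \equiv 1 \bmod 2m$, one can compute in expected
  polynomial time a factor set $J^{(q)}$ over $\Z[1/2q]$ with
  $J^{(q)}_{h,h} = q$.
\end{proposition}

\begin{proof}
  The $((q-1)/m)$th power of a random element of $\F_q^{\times}$ has order
  $m$ with probability $1/2$.  Having found an element $r$ of order $m$,
  set $\fq = (q,\zeta-r)$.  Let
  $\chi \colon \F_q^{\times} \to \langle\zeta\rangle$ be the character
  with $\chi(a) \equiv a^{(q-1)/m} \bmod \fq$, and consider the Gauss sums
  \[
    \tau_i = -\sum_{a \in \F_q^{\times}}\chi(a)^{-i}\eta^a,
  \]
  where $\eta$ is a primitive $q$th root of unity.  We recall their
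  properties from \cite[Chapter 6]{washington}.  We have $\tau_0 = 1$ and
  $\tau_i\bar{\tau}_i = q$ for $i \neq 0$.  As $q \equiv 1 \bmod 4$, we
  have $\tau_h^2 = q$.  The quotients $J_{i,j} = \tau_i\tau_j/\tau_{i+j}$
  lie in $\Lambda$.  They satisfy \eqref{factorset}, and $J_{h,h} = q$.
  Set
  \[
    \epsilon(i,j) = \{i/m\}+\{j/m\}-\{(i+j)/m\},
  \]
  where braces denote fractional parts, so that $\epsilon(i,j)$ is $0$ or
  $1$.  Then
  \[
    J_{i,j}\Lambda = \prod_{t \in \Delta}(\delta_t^{-1}\fq)^{\epsilon(ti,tj)},
    \qquad
    J_{i,j}\bar{J}_{i,j} = q^{\epsilon(i,j)+\epsilon(-i,-j)},
  \]
  the first equality being Stickelberger's theorem.

  The right hand sides can be computed in polynomial time.  By Theorem
  \ref{generator}, we can find elements $v_{i,j}$ satisfying the same two
  equations.  Each $J_{i,j}/v_{i,j}$ is an algebraic integer whose
  conjugates all have absolute value $1$.  It is therefore a root of unity
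  in $\Q(\zeta)$, hence a power of $\zeta$.

  We now look for $e_{i,j} \in \Z/m\Z$ such that the family
  $J^{(q)}_{i,j} = \zeta^{e_{i,j}}v_{i,j}$ satisfies \eqref{factorset} and
  $J^{(q)}_{h,h} = q$.  Each of these $O(m^3)$ equations holds for the
  $v_{i,j}$ up to a power of $\zeta$, which we can compute.  It thus
  amounts to a linear congruence in the $e_{i,j}$.  The system is
  solvable, since $J$ provides a solution, and any solution will do.
\end{proof}

\begin{lemma} \label{global}
  Given $J^{(q)}$ and a positive integer $N$ prime to $2q$, one can
  compute $[J^{(q)},\Z/N\Z]$ in expected polynomial time.
\end{lemma}

\begin{proof}
  The extension $S(J^{(q)})$ of $\Z[1/2q]$ defines a character of the
  absolute Galois group of $\Q$ with values in $\Z/m\Z$.  At a prime
  $p \nmid 2q$, it is unramified and sends Frobenius to $[J^{(q)},\F_p]$.
  By the Kronecker--Weber theorem, it factors through the cyclotomic
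  quotient $\Z_2^{\times} \times \Z_q^{\times}$.  As it kills $m$th
  powers, it factors through $(\Z/4mq\Z)^{\times}$, and its value at $N$
  is $[J^{(q)},\Z/N\Z]$.

  By Lemma \ref{primes} with modulus $4mq$ and $P = 1$, it now suffices to
  compute $[J^{(q)},\F_p]$ for a given prime $p$.  For this, construct
  $S(J^{(q)}) \otimes \F_p$ and compare the $p$th power map with the
  powers of $\sigma$ on a basis.
\end{proof}

The following, together with Theorem \ref{oddthm} and the reductions of
Section \ref{odd}, proves the theorem of the introduction.

\begin{theorem} \label{twothm}
  If $A$ is cyclic of $2$-power order, then $(S/R,M)$ can be computed in
  expected polynomial time.
\end{theorem}

\begin{proof}
  By Lemmas \ref{layers}, \ref{resolvents} and \ref{detfactor}b, it
  suffices to compute $[J,\Z/N\Z]$ for a factor set $J$ over $\Z/N\Z$,
  where $N \ge 3$ is odd.  Since $th = h$ in $\Z/m\Z$ for all
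  $t \in \Delta$, the element $J_{h,h}$ is fixed by $\Delta$, so it lies
  in $(\Z/N\Z)^{\times}$.  By Lemma \ref{primes} with $P = 2m$, we can
  write it as the product modulo $N$ of one or two primes
  $q \equiv 1 \bmod 2m$.  These do not divide $N$.

  Let $J'$ be the quotient of $J$ by the product of the corresponding
  factor sets $J^{(q)}$, reduced modulo $N$.  By Lemmas \ref{detfactor}a
  and \ref{global}, we can compute $[J,\Z/N\Z]-[J',\Z/N\Z]$.  We are left
  with $J'$, for which $J'_{h,h} = 1$.

  The basis element $x_h$ attached to $J'$ is fixed by $\Delta$, so it
  lies in $S(J')$.  It satisfies $x_h^2 = 1$ and $\sigma x_h = -x_h$.
  Thus $e = (1+x_h)/2$ is an idempotent with $\sigma e = 1-e$, and
  $eS(J')$ is Galois over $\Z/N\Z$ with group $\langle\sigma^2\rangle$.
  Every Frobenius element of $S(J')$ fixes the reduction of $e$.  It
  therefore lies in $\langle\sigma^2\rangle$ and equals the corresponding
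  Frobenius element of $eS(J')$.  So the two extensions have the same
  Artin symbol.

  If $m = 2$, this symbol is trivial.  Otherwise, we compute a factor set
  for $eS(J')$ and repeat with $m/2$ in place of $m$.  There are
  $\log_2 m$ stages.  Each starts from a factor set over the same ring
  $\Z/N\Z$, and so takes expected time polynomial in $m$ and $\log N$.
\end{proof}

We remark that the ring of integers is not needed to compute
$(\alpha/\beta)_m$ for given elements $\alpha$ and $\beta$ of $\cO_K$,
with $\beta$ nonzero and prime to $m\alpha$.  As in \cite{lenstra}, any
order $\cO$ containing $\alpha$, $\beta$ and $\zeta$ may be used.  The
kernel and cokernel of $\beta$ on the finite module $\cO_K/\cO$ have the
same composition factors.  By the snake lemma, so do the $\cO$-modules
$\cO/\beta\cO$ and $\cO_K/\beta\cO_K$.  The symbol is unchanged by
restriction of scalars, as $\alpha^{(q^f-1)/m} = \alpha^{f(q-1)/m}$ in a
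field of order $q \equiv 1 \bmod m$.  Hence we may apply Theorem
\ref{powerthm} with $R = M = \cO/\beta\cO$.

\end{document}
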